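\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AUC}{\mathrm{AUC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title{Minimax Optimal Semisupervised Anomaly Detection using Sequential Projections in Quantum Feature Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semisupervised anomaly detector has to recognize unusual data after seeing normal data only. Quantum approaches commonly encode each sample in a state, estimate the fidelity kernel, and pass it to a classical model such as support vector regression (QSVR). This takes quadratically many kernel entries, and the evidence for the detection quality of QSVR is empirical.

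We introduce a detector that uses the same encoding circuit and needs no training. It projects the test state off the training states one after another, which measures a reconstruction loss directly. Suppose that the normal states span at most $r$ dimensions and that anomalies have a fixed positive weight outside this span. We prove that $N$ training samples give an expected AUC of $1-\bigO(r/N)$, while a circuit run on a normal sample calls the encoding at most $2r+1$ times on average. No detector has a better worst-case rate. For anomalies orthogonal to the span, a single run is exactly minimax optimal up to one extra training sample. For partially overlapping anomalies, the best rate of any method based on the fidelity kernel, including QSVR and the one-class SVM, is $1-\Theta(r^2/N)$, even if the kernel is known exactly. Our detector therefore needs quadratically fewer samples in the worst case than this entire class. We also give guarantees for approximately low-rank data and for hardware noise. All results are theoretical.
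\end{abstract}

\section{Introduction}
Anomaly detection asks whether a new observation is consistent with the regular behavior of a system. In fraud detection, network security and industrial monitoring, regular data is available while the relevant faults or attacks may never have been recorded. The detector must then be built from normal samples alone. A standard solution learns to reconstruct these samples and reports inputs that it reconstructs badly \cite{Ruff}.

Quantum machine learning offers new feature spaces for this purpose. A circuit maps each sample to a quantum state, and the fidelity of two such states serves as a kernel \cite{Havlicek}. Tscharke, Issel and Debus \cite{TID} combined this kernel with support vector regression to obtain a reconstruction-based detector, the QSVR.

The kernel is expensive, since every pair of training samples needs its own circuit and many shots. It also records only the moduli of inner products, whereas the linear span of a set of states depends on their phases too. This raises two questions. What is the best detection quality that $N$ normal samples allow, and can a kernel method reach it? We answer both for normal data of low rank in feature space.

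The rest of this section reviews related work and lists our contributions. Section~\ref{sec:background} gives the background, and Section~\ref{sec:methods} defines the detector, the baselines and the data model. Section~\ref{sec:results} states, proves and discusses the results. Section~\ref{sec:conclusion} gives an outlook.

\subsection{Related Work}
In 2018, Liu and Rebentrost \cite{LR} gave quantum versions of kernel principal component analysis (PCA) and the one-class support vector machine (SVM). Kottmann et al.\ \cite{Kottmann} detected anomalies with a quantum autoencoder, and Kyriienko and Magnusson \cite{KM} applied a one-class SVM with quantum kernel to fraud data. In 2023, the QSVR of \cite{TID} reached a mean AUC of 0.77 in simulation on eleven data sets, against 0.76 for a classical kernel. A follow-up \cite{TWID} improved the hardware results and identified amplitude damping and miscalibration as harmful noise sources. Other work bounds or reduces the cost of estimating the kernel \cite{Gentinetta,Koelle}.

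In 2026, Yuan, Minervini, Wilde and Liu \cite{QSPADE} proposed QSPADE, which scores a test state by a smooth spectral filter of the average normal state. It avoids the Gram matrix but requires Hamiltonian simulation of that average, and its sample bounds concern the calibration of thresholds. We know of no minimax AUC guarantee for any of these detectors. In supervised learning, Jerbi et al.\ \cite{Jerbi} showed that other quantum models can generalize better than kernel models with the same encoding.

Our work builds on several known ideas. Distance from a learned subspace is a classical anomaly score \cite{Hoffmann,Rudi}. Projecting off one vector at a time is the method of Kaczmarz \cite{Kaczmarz}, which Shao and Xiang \cite{Shao} turned into a quantum linear solver. Sequences of projective tests appear in decoding \cite{GLM} and in quantum event learning \cite{Watts}.

The closest analysis is that of Evron et al.\ \cite{Evron22,Evron25}, who bound the loss of the randomized Kaczmarz method. We take from \cite{Evron25} the averaged projection map and the use of its spectrum. Our bound on the mean number of rounds is a relative of the quantized return time of Sinkovicz et al.\ \cite{Sinkovicz}. The distributions in our lower bounds are of the kind that maximizes the missing mass \cite{BK}. Appending a basis label to mutually unbiased bases comes from constructions of equiangular lines \cite{deCaen,Greaves}.

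\subsection{Contributions}
We propose the \emph{sequential projection detector} (SPD) and bound its AUC and its cost (Theorem~\ref{thm:upper}). We show that it is minimax optimal among all detectors (Theorem~\ref{thm:lower}). We then construct encodings that hide an anomaly from the entire kernel function. They show that every kernel method needs quadratically more samples in the worst case, and this gap is tight (Theorem~\ref{thm:kernel}). Finally, we treat data without exact low rank, relate the SPD score to the QSVR loss, and bound the effect of noise.

We report no experiments and make no claim about the AUC on the benchmark data sets of \cite{TID}.

\section{Background}\label{sec:background}
\subsection{Anomaly Detection}
Let $P$ and $Q$ be the distributions of normal and anomalous data on a data space $\mathcal X$. A detector receives independent samples $x_1,\dots,x_N$ from $P$, where $N\ge1$. It then assigns each test point a possibly random score $\hat y$, using the same rule for every test point. For independent $x\sim P$ and $z\sim Q$, the expected area under the ROC curve is
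\begin{equation}
\AUC=\Pr[\hat y(z)>\hat y(x)]+\tfrac12\Pr[\hat y(z)=\hat y(x)].
\end{equation}
The probability includes the training set and all measurement outcomes.

\subsection{Support Vector Regression with Quantum Kernel}
An encoding circuit $U(x)$ on $q$ qubits prepares the state $\psi_x=U(x)\ket{0}$. The fidelity kernel is
\begin{equation}
K(x,x')=|\braket{\psi_x|\psi_{x'}}|^2 .
\end{equation}
It is estimated by running $U(x)^\dagger U(x')$ and counting all-zero outcomes. For data in $[-1,1]^d$, the QSVR fits a function
\begin{equation}\label{eq:svr}
f_j(x)=\beta_{j0}+\sum_{i=1}^N\beta_{ji}K(x_i,x)
\end{equation}
to each coordinate $x^{(j)}$. Its score is the reconstruction loss $\mathcal L(x)=\sum_j(x^{(j)}-f_j(x))^2$.

\subsection{Quantum Autoencoder for Anomaly Detection}
A quantum autoencoder applies a trained unitary to $\psi_x$ and measures a set of trash qubits. Its loss is the expected number of ones observed. The states with zero loss form a subspace of dimension $2^{q'}$, where $q'$ is the number of unmeasured qubits. Like PCA, this model presumes that normal states lie near a small subspace and that anomalous states do not.

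\section{Methods}\label{sec:methods}
\subsection{Sequential Projection Detector}
One \emph{run} of the SPD on a test point $x$ proceeds as follows.
\begin{enumerate}
\item Prepare $\psi_x$.
\item In round $i=1,\dots,N$, apply $U(x_i)^\dagger$. Flip an ancilla if the register is all zero, and measure only the ancilla. If it was flipped, stop and output $0$. Otherwise apply $U(x_i)$.
\item If all rounds are completed, output $1$.
\end{enumerate}
The score is the sum of the outputs of $M$ independent runs.

Write $\psi_i=\psi_{x_i}$, $R_i=I-\ket{\psi_i}\!\bra{\psi_i}$ and $W=R_N\cdots R_1$. A round that does not stop applies $R_i$. Hence a run outputs $1$ with probability
\begin{equation}
S(x)=\|W\psi_x\|^2 .
\end{equation}
For any vector $u$, put $\alpha_i=\bra{\psi_i}R_{i-1}\cdots R_1\ket{u}$. Round $i$ subtracts $\alpha_i\psi_i$ and leaves a vector orthogonal to $\psi_i$, so
\begin{equation}\label{eq:dec}
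u=Wu+\sum_i\alpha_i\psi_i,\qquad \|u\|^2=\|Wu\|^2+\sum_i|\alpha_i|^2 .
\end{equation}
Thus $S(x)$ is the squared error of a reconstruction of $\psi_x$ from the training states. The coefficients $\alpha_i$ are never computed.

\subsection{Baseline Detectors}
A \emph{general detector} knows every vector $\psi_x$ exactly and has unlimited computing power. This covers all models named above.

A \emph{kernel detector} also has unlimited computing power and may use the data in any way, but it depends on the encoding only through $K$. It knows $K$ exactly on all of $\mathcal X\times\mathcal X$, so it can also simulate estimates from finitely many shots. This class contains the QSVR, the one-class SVM and kernel PCA with kernel $K$, for every rule of tuning their hyperparameters from the data and $K$. It does not contain QSPADE or methods that measure complex overlaps.

\subsection{Data Model}
Let $\rho=\E_{x\sim P}\ket{\psi_x}\!\bra{\psi_x}$, and let $\Pi$ project onto its range. Almost every normal state lies in this range. For $r\ge2$ and $0<\gamma\le1$, an instance $(\psi,P,Q)$ belongs to the class $\mathcal C(r,\gamma)$ if $\operatorname{rank}\rho\le r$ and
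\begin{equation}\label{eq:gap}
\|(I-\Pi)\psi_z\|^2\ge\gamma\quad\text{for $Q$-almost every }z.
\end{equation}
Nothing is assumed about $q$ or about the size of the nonzero eigenvalues of $\rho$. Section~\ref{sec:approx} relaxes the rank condition.

\subsection{Implementation details}
The first round of a run is the usual kernel circuit with its outcome reduced to one bit. Each round uses two calls to the encoding or its inverse, one multi-controlled NOT and one mid-circuit measurement. The SPD needs $q+1$ qubits, plus any work qubits used to compile that gate. It needs no controlled encoding and no access to the training set in superposition.

\section{Results and Discussion}\label{sec:results}
We use the constants
\begin{equation}
c_N=\max_{0\le t\le1}t(1-t)^N=\frac{N^N}{(N+1)^{N+1}},
\end{equation}
with $c_0=1$. For $N\ge1$ they satisfy $\frac1{e(N+1)}\le c_N\le\frac1{eN}$. Let $F_N=\E\,S(x)$, with $x\sim P$ and a random training set, be the false alarm rate of a single run.

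\subsection{Model performance}
\begin{theorem}\label{thm:upper}
On every instance in $\mathcal C(r,\gamma)$ the following hold.
\begin{enumerate}
\item[(a)] Almost surely, $S(z)\ge\gamma$.
\item[(b)] $F_N\le\min\{rc_N,(r-1)c_{N-1}\}$. If $N<r$, then also $F_N\le(1-1/r)^N$.
\item[(c)] A run on a normal sample has at most $r$ rounds in expectation, for every $N$.
\item[(d)] With $M$ runs,
\begin{equation}\label{eq:auc}
1-\AUC\le\frac{r}{eN\gamma}+\frac12(1-\gamma)^M .
\end{equation}
For $\gamma=1$ and $M=1$, we have $1-\AUC=F_N/2$.
\end{enumerate}
\end{theorem}

The following lemma accounts for the finite number of runs.

\begin{lemma}\label{lem:shots}
Let $X\sim\mathrm{Bin}(M,\theta)$ and $Z\sim\mathrm{Bin}(M,\theta')$ be independent, with $\theta'\ge\gamma$. Then
\[
\Pr[X>Z]+\tfrac12\Pr[X=Z]\le\theta/\gamma+\tfrac12(1-\gamma)^M .
\]
\end{lemma}
\begin{proof}
Checking the cases $Z=0$ and $Z\ge1$ gives
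\[
\mathbf 1_{X>Z}+\tfrac12\mathbf 1_{X=Z}\le\frac{X}{Z+1}+\tfrac12\mathbf 1_{Z=0}.
\]
Take expectations, using $\E X=M\theta$ and
\[
\E\frac1{Z+1}=\frac{1-(1-\theta')^{M+1}}{(M+1)\theta'}\le\frac1{M\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(a) Almost surely every $\psi_i$ lies in the range of $\Pi$. Then $(I-\Pi)R_i=I-\Pi$, so
\[
\|W\psi_z\|^2\ge\|(I-\Pi)W\psi_z\|^2=\|(I-\Pi)\psi_z\|^2\ge\gamma .
\]

(b) Equip the Hermitian operators with the inner product $\langle A,B\rangle=\Tr AB$. Define
\begin{equation}
\mathcal T(A)=\E[R_1AR_1],\qquad \mathcal D=\id-\mathcal T .
\end{equation}
The map $A\mapsto R_1AR_1$ is an orthogonal projection for this inner product. Hence $\mathcal T$ and $\mathcal D$ are self-adjoint with spectrum in $[0,1]$. Independence of the samples gives $F_N=\Tr\mathcal T^N(\rho)$.

Since $R_1$ commutes with $\Pi$, the operator $\mathcal T^N(\rho)$ is supported on the range of $\Pi$. Also $R_1\Pi R_1=\Pi-\ket{\psi_1}\!\bra{\psi_1}$, so $\mathcal D(\Pi)=\rho$. Therefore
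\begin{equation}\label{eq:spectral}
F_N=\langle\Pi,\mathcal T^N\mathcal D(\Pi)\rangle=\int_0^1t(1-t)^N\,d\mu(t),
\end{equation}
where $\mu$ is the spectral measure of $\mathcal D$ at the vector $\Pi$. Its mass and first moment are
\begin{equation}\label{eq:moments}
\int d\mu=\Tr\Pi\le r,\qquad \int t\,d\mu=\Tr\Pi\rho=1 .
\end{equation}
The integrand $g(t)=t(1-t)^N$ is at most $c_N$ and at most $(1-t)c_{N-1}$. Integrating these two bounds proves the first claim.

Now let $N<r$. The function $g$ is concave and increasing on $[0,\frac1{N+1}]$, and it attains its maximum over $[0,1]$ at $\frac1{N+1}$. Its tangent $\kappa_0+\kappa_1t$ at $1/r\le\frac1{N+1}$ therefore has $\kappa_1\ge0$ and lies above $g$ on all of $[0,1]$. In particular $\kappa_0\ge g(0)=0$. By \eqref{eq:moments},
\[
F_N\le\kappa_0r+\kappa_1=r\,g(1/r)=(1-1/r)^N .
\]

(c) Round $i+1$ is reached with probability $F_i$, where $F_0=1$. By \eqref{eq:spectral}, the expected number of rounds is
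\begin{equation}\label{eq:rounds}
\sum_{i=0}^{N-1}F_i=\int_0^1\bigl(1-(1-t)^N\bigr)\,d\mu(t)\le r .
\end{equation}

(d) Condition on the training set and both test points. Apply Lemma~\ref{lem:shots} with $\theta=S(x)$ and $\theta'=S(z)$, and average using $F_N\le r/(eN)$. For $\gamma=1$ and $M=1$, anomalies always score $1$. The only errors are then ties, which have probability $F_N$.
\end{proof}

In particular, $N=\lceil2r/(e\gamma\varepsilon)\rceil$ samples and $M=\lceil\gamma^{-1}\ln(1/\varepsilon)\rceil$ runs give $\AUC\ge1-\varepsilon$.

\subsection{Comparison with all detectors}
For $n\ge2$, define
\begin{equation}
\ell(n,N)=\begin{cases}(1-1/n)^N,&N<n,\\(n-1)c_N,&N\ge n.\end{cases}
\end{equation}
In both cases $\ell(n,N)\ge\frac1e\min\{1,\frac{n-1}{N+1}\}$. Our two lower bounds follow from one symmetry argument.

\begin{lemma}\label{lem:hidden}
Let $|\mathcal X|=n+1$, and let an encoding $\psi^w$ be given for each $w\in\mathcal X$. Suppose that a detector's information about the encoding is the same for all $w$. Then there are a point $w$ and a distribution $P$ on $\mathcal X\setminus\{w\}$ such that, for the encoding $\psi^w$ and the point mass $Q=\delta_w$,
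\[
1-\AUC\ge\tfrac12\ell(n,N).
\]
\end{lemma}
\begin{proof}
If $N<n$, let $\pi$ be uniform on $\{1,\dots,n\}$. Otherwise put $\pi_j=1/(N+1)$ for $j<n$ and give the remaining mass to $j=n$. Choose a uniformly random bijection $\sigma:\{0,\dots,n\}\to\mathcal X$. Set $w=\sigma(0)$ and $P(\sigma(j))=\pi_j$.

Draw $j_1,\dots,j_N,j$ independently from $\pi$, and let $x_i=\sigma(j_i)$, $x=\sigma(j)$ and $z=w$. The event $j\notin\{j_1,\dots,j_N\}$ has probability
\[
\sum_k\pi_k(1-\pi_k)^N\ge\ell(n,N).
\]
Fix indices for which this event holds. Exchanging $\sigma(0)$ and $\sigma(j)$ preserves the law of $\sigma$, leaves the training set unchanged, and swaps $x$ with $z$. The detector has no other information about $\sigma$, so its conditional AUC is $1/2$. The claimed bound thus holds on average over $\sigma$, and hence for some $\sigma$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every general detector has $1-\AUC\ge\frac12\ell(r,N)$ on some instance in $\mathcal C(r,1)\subseteq\mathcal C(r,\gamma)$. Consequently:
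\begin{enumerate}
\item[(a)] For $N<r$, the SPD with one run is exactly minimax optimal on $\mathcal C(r,1)$. The optimal AUC is $1-\frac12(1-1/r)^N$.
\item[(b)] For $N\ge r$, the SPD with one run and $N+1$ samples has a worst-case AUC on $\mathcal C(r,1)$ at least as high as that of any detector with $N$ samples.
\item[(c)] For fixed $\gamma$, the minimax value of $1-\AUC$ on $\mathcal C(r,\gamma)$ is $\Theta(\min\{1,r/N\})$. The SPD attains it with $M=\bigO(\log(2+N/r))$ runs.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:hidden} with $n=r$ and one fixed encoding that maps $\mathcal X$ to orthonormal states. The resulting instance lies in $\mathcal C(r,1)$. Theorem~\ref{thm:upper} gives $F_N\le\ell(r,N)$ for $N<r$ and $F_{N+1}\le\ell(r,N)$ for $N\ge r$, which proves (a) and (b). Part (c) follows from \eqref{eq:auc}.
\end{proof}

The factor $1/\gamma$ in \eqref{eq:auc} can be paid in circuit depth instead of samples. Let a \emph{sweep} consist of the rounds $1,\dots,N$ followed by the rounds $N,\dots,1$.

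\begin{proposition}
If each run consists of $J$ sweeps, then on $\mathcal C(r,\gamma)$
\[
1-\AUC\le\frac{2r}{N+1}+\frac{N^2}{2eJ\gamma}+\frac12(1-\gamma)^M .
\]
\end{proposition}
\begin{proof}
Put $A=W^\dagger W$. A run outputs $1$ with probability $\|A^J\psi_x\|^2$, which for anomalies is at least $\gamma$ as before. Let $\Psi$ be the matrix with columns $\psi_1,\dots,\psi_N$. Applying \eqref{eq:dec} to the first $i$ rounds gives $|\braket{\psi_i|u}|\le\sum_{j\le i}|\alpha_j|$. By Cauchy--Schwarz and \eqref{eq:dec}, $\Psi\Psi^\dagger\preceq N^2(I-A)$.

For $x\sim P$, let $H$ project onto the orthogonal complement of the null space of $[\Psi,\psi_x]$, and let $h$ be its last diagonal entry. Since $\Tr H\le r$, exchangeability gives $\E h\le r/(N+1)$. Thus $h\le1/2$ except with probability at most $2r/(N+1)$.

The last column of $I-H$ is a null vector whose last entry and squared norm both equal $1-h$. If $h\le1/2$, it yields $\psi_x=\Psi a$ with $\|a\|^2=h/(1-h)\le1$. Then
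\[
\|A^J\psi_x\|^2\le N^2\|A^{2J}(I-A)\|\le N^2c_{2J}\le\frac{N^2}{2eJ}.
\]
Lemma~\ref{lem:shots} finishes the proof.
\end{proof}

\subsection{Comparison with kernel detectors}
\begin{theorem}\label{thm:kernel}
Let $0<\gamma<1$ and $s=(1-\gamma)/2$. Let $p$ be a power of two and $m$ an integer with $1\le m\le s^2p$ and $p+m\le r$. Every kernel detector has
\begin{equation}\label{eq:kernel}
1-\AUC\ge\tfrac12\ell(mp-1,N)
\end{equation}
on some instance in $\mathcal C(r,\gamma)$ with $1+\log_2p$ qubits. For $r\ge16/(1-\gamma)^2$, one can take $mp\ge(1-\gamma)^2r^2/128$.

Conversely, some kernel detector has $1-\AUC\le r^2/(N+1)$ on all of $\mathcal C(r,\gamma)$. For fixed $\gamma<1$, the minimax value of $1-\AUC$ among kernel detectors is therefore $\Theta(\min\{1,r^2/N\})$.
\end{theorem}
\begin{proof}
For every prime power $p$, the space $\mathbb C^p$ has $p+1$ orthonormal bases such that vectors from different bases have squared overlap $1/p$ \cite{WF}. Take $m$ of them, and write $u_{a,b}$ for vector $b$ of basis $a$. Extend $\mathbb C^p$ by orthonormal vectors $e_0,e_1,\dots,e_m$. The total dimension is at most $2p$.

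Let $\mathcal X=\{1,\dots,m\}\times\{1,\dots,p\}$, identified with any $mp$ distinct points of $[-1,1]^d$. Define the unit vectors
\begin{equation}
\phi_{a,b}=\sqrt{1-s}\;u_{a,b}+\sqrt s\;e_a .
\end{equation}
For $(a,b)\ne(a',b')$ their fidelities are
\begin{equation}\label{eq:fid}
|\braket{\phi_{a,b}|\phi_{a',b'}}|^2=\begin{cases}s^2,&a=a',\\(1-s)^2/p,&a\ne a'.\end{cases}
\end{equation}
For each $a\in\{1,\dots,m\}$, define the anomalous state
\begin{equation}
\chi_a=\sqrt s\;e_a+\frac{1-s}{\sqrt{sp}}\sum_{\substack{1\le a'\le m\\a'\ne a}}e_{a'}+\sqrt\nu\;e_0 ,
\end{equation}
where $\nu$ makes it a unit vector. Since $m\le s^2p$,
\[
\nu=1-s-\frac{(m-1)(1-s)^2}{sp}\ge1-2s=\gamma .
\]
The overlap $\braket{\chi_a|\phi_{a',b'}}$ equals $s$ if $a'=a$ and $(1-s)/\sqrt p$ otherwise. Its square thus reproduces \eqref{eq:fid}.

For $w=(a,b)$, let $\psi^w$ map $w$ to $\chi_a$ and every other point $x$ to $\phi_x$. By the last observation, all these encodings have the same kernel on $\mathcal X\times\mathcal X$. The states $\phi_x$ span at most $p+m$ dimensions and are orthogonal to $e_0$. Hence $(\psi^w,P,\delta_w)$ lies in $\mathcal C(r,\gamma)$ for every $P$ on $\mathcal X\setminus\{w\}$. Lemma~\ref{lem:hidden} with $n=mp-1$ gives \eqref{eq:kernel}.

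If $r\ge16/(1-\gamma)^2$, let $p$ be the largest power of two not exceeding $r/2$. Then $p>r/4\ge s^{-2}$, so $m=\lfloor s^2p\rfloor\ge s^2p/2$ is admissible and $mp\ge s^2r^2/32$. For smaller $r$, the stated rate already follows from Theorem~\ref{thm:lower}, since $\gamma$ is fixed.

For the converse, score $x$ by the Hilbert--Schmidt distance of $\ket{\psi_x}\!\bra{\psi_x}$ from the span of the operators $\ket{\psi_i}\!\bra{\psi_i}$. This distance is a function of $K$. It is positive for anomalies, because they are not supported on the range of $\Pi$. Normal samples give operators in a space of dimension at most $r^2$. Among $N+1$ of them, at most $r^2$ lie outside the span of the others. By exchangeability, a normal test point has a positive score with probability at most $r^2/(N+1)$.
\end{proof}

As an example, take $\gamma=1/2$, $p=1024$ and $m=64$, which gives $r=1088$ on 11 qubits. With $N=8000$ and $M=10$, the SPD has an AUC above $0.89$ on every instance by \eqref{eq:auc}. By \eqref{eq:kernel}, every kernel detector has an AUC below $0.56$ on one of these instances. Better kernel estimation or error mitigation cannot close this gap, because the bound already grants the exact kernel. Table~\ref{tab:cost} summarizes the comparison.

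\begin{table}[htbp]
\centering
\caption{Resources for a worst-case AUC of $1-\varepsilon$ on $\mathcal C(r,\gamma)$, for fixed $\gamma<1$ and small $\varepsilon$. QSVR circuit counts are those of \cite{TID}, with $N_{\mathrm{SV}}$ support vectors. Each kernel entry needs many shots.}
\label{tab:cost}
\begin{tabular}{lcc}
\toprule
 & QSVR & SPD (ours)\\
\midrule
Training samples $N$ & $\Omega(r^2/\varepsilon)$ & $\bigO(r/\varepsilon)$, optimal\\
Training circuits & $\bigO(dN^2)$ entries & none\\
Circuits per test point & $\bigO(dN_{\mathrm{SV}})$ entries & $\bigO(\log(1/\varepsilon))$ runs\\
Encoding calls per run & $2$ & $\le2N+1$\\
\quad mean on normal data & $2$ & $\le2r+1$\\
\bottomrule
\end{tabular}
\end{table}

The result is consistent with the representer theorem for supervised quantum models \cite{Schuld}. The SPD measures the observable $W^\dagger W$, which contains products of training projectors and need not lie in their span. Note also that the hard encodings are constructed for the proof. We do not claim the same gap for the particular five-qubit encoding of \cite{TID}.

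\subsection{Data without exact low rank}\label{sec:approx}
\begin{theorem}\label{thm:approx}
Let $P$ be arbitrary, and let $\Pi$ now be any projector of rank $k$ that satisfies \eqref{eq:gap}. Put $\Pi'=I-\Pi$, $\tau=\Tr\rho\Pi'$ and $\lambda=\|\Pi'\rho\Pi'\|\le\tau$. Then $F_N\le2k/(eN)+4\tau$, and
\[
1-\AUC\le\frac4\gamma\Bigl(\frac{2k}{eN}+4\tau+N\lambda\Bigr)+\frac12\Bigl(1-\frac\gamma4\Bigr)^M .
\]
\end{theorem}
\begin{proof}
Since $\mathcal D(I)=\rho$, we have $F_N=\langle I,\mathcal G(I)\rangle$ with $\mathcal G=\mathcal T^N\mathcal D$. This map is positive semidefinite and satisfies $\mathcal G\preceq c_N\,\id$ and $\mathcal G\preceq\mathcal D$. Splitting $I=\Pi+\Pi'$ gives
\[
F_N\le2c_Nk+2\langle\Pi',\mathcal D(\Pi')\rangle .
\]
With $t=\|\Pi'\psi_1\|^2$, expansion gives $\Tr(\Pi'R_1\Pi'R_1)=\Tr\Pi'-2t+t^2$. Hence $\langle\Pi',\mathcal D(\Pi')\rangle=\E[2t-t^2]\le2\tau$, which proves the first bound.

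For an anomaly $z$, let $v=\Pi'\psi_z/\|\Pi'\psi_z\|$ and $\Delta=\sum_i|\braket{v|\psi_i}|^2$. Then $\E\Delta\le N\lambda$. By \eqref{eq:dec} and Cauchy--Schwarz,
\[
\sqrt\gamma\le|\braket{v|\psi_z}|\le\sqrt{S(z)}+\sqrt\Delta .
\]
Markov's inequality shows that $S(z)\ge\gamma/4$ except with probability at most $4N\lambda/\gamma$. Now apply Lemma~\ref{lem:shots} with $\gamma/4$.
\end{proof}

The SPD does not need to know $\Pi$. In particular, $\Pi$ may be the zero-loss subspace of any quantum autoencoder, and then $\tau$ is at most its mean loss on normal data. For $0<\tau\le1$ and $N$ of order $\sqrt{k/\tau}$, the first term is $\bigO(\sqrt{k\tau}/\gamma)$. The existence of a good autoencoder thus gives a guarantee without any variational training. We do not claim that this bound is optimal.

\subsection{Relation to the QSVR loss}
The QSVR also uses the raw coordinates of $x\in[-1,1]^d$. To include them, run the SPD on the unit vectors
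\[
\Phi_x=\frac1{\sqrt3}\Bigl[(\psi_x\otimes\bar\psi_x)\oplus1\oplus\frac1{\sqrt d}\bigl(x^{(j)},\sqrt{1-(x^{(j)})^2}\bigr)_{j=1}^d\Bigr],
\]
where the bar denotes complex conjugation. This variant needs controlled encodings. If $\rho$ has rank $r$, the new states have rank at most $r^2+2d+1$, so the false alarm bounds of Theorem~\ref{thm:upper} hold with this rank.

\begin{proposition}
For any coefficients in \eqref{eq:svr}, put $o_j=\sum_i\beta_{ji}\,\psi_i\otimes\bar\psi_i$ and $B^2=3\bigl(d+\sum_j(\|o_j\|^2+\beta_{j0}^2)\bigr)$. For every $z$, the SPD on the states $\Phi$ satisfies
\[
B\sqrt{S(z)}\ge\sqrt{\mathcal L(z)}-\Bigl(\sum_i\mathcal L(x_i)\Bigr)^{1/2}.
\]
\end{proposition}
\begin{proof}
We have $f_j(x)=\beta_{j0}+\braket{o_j|\psi_x\otimes\bar\psi_x}$. Hence the residual $x-f(x)$ equals $G\Phi_x$ for a linear map $G$. The three blocks of $G$ have squared norms at most $3\sum_j\|o_j\|^2$, $3\sum_j\beta_{j0}^2$ and $3d$, so $\|G\|\le B$. Apply $G$ to \eqref{eq:dec} with $u=\Phi_z$, and use Cauchy--Schwarz with $\sum_i|\alpha_i|^2\le1$.
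\end{proof}

One untrained circuit therefore responds to every point whose loss under some QSVR exceeds the total training loss of that QSVR. This condition is stricter than the threshold of three times the mean training loss used in \cite{TID}.

\subsection{Hardware noise}
\begin{proposition}
Suppose that the prepared test state is within trace distance $\eta$ of $\psi_x$. Suppose also that each round, viewed as a channel that outputs the register and the measured bit, is within $\eta$ of the ideal round in half the diamond norm. On $\mathcal C(r,\gamma)$, a run then outputs $1$ with probability at most $F_N+(r+1)\eta$ on normal data and at least $\gamma-(N+1)\eta$ on anomalies.
\end{proposition}
\begin{proof}
Replace the noisy steps by ideal ones in chronological order. Replacing the preparation changes the output probability by at most $\eta$. When round $i$ is replaced, all earlier steps are ideal. The change is therefore at most $\eta$ times the ideal probability of reaching round $i$. These probabilities sum to at most $N$. For normal data their expected sum is at most $r$ by \eqref{eq:rounds}.
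\end{proof}

The proposition covers amplitude damping and miscalibration of this strength. The added false alarm rate does not grow with $N$. Detection, however, is guaranteed only for $\eta$ well below $\gamma/N$, which is demanding for current devices.

\section{Conclusion and Outlook}\label{sec:conclusion}
We replaced the trained regression of the QSVR by a sequence of projective tests on the same encoding. For normal data of rank $r$, the resulting detector reaches an AUC of $1-\varepsilon$ with $\bigO(r/\varepsilon)$ samples and no training circuits, and this sample count is optimal. For partially overlapping anomalies, the best detector based on the fidelity kernel needs $\Theta(r^2/\varepsilon)$ samples in the worst case.

The price is a deeper circuit with mid-circuit measurements. Future work should determine how much of the gain survives at bounded depth and find the optimal rate for approximately low-rank data. The SPD should also be benchmarked against the QSVR on real data and hardware.

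\end{document}
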